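\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[subsection]{Question}
\theoremstyle{remark}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{convention}[subsection]{Convention}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
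\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\step}[1]{\par\medskip\par\noindent\textit{#1}}

\title[Nef tangent bundles and pseudoindex at most four]{Fano varieties with nef tangent bundles and pseudoindex at most four in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any algebraically closed field, a Fano variety with nef tangent bundle, Picard number one and pseudoindex at most four is shown to be a flag variety.
\end{abstract}

\maketitle

\section*{Introduction}

Mori's characterization of projective space by the ampleness of its tangent bundle holds in every characteristic \cite{Mor}.
For nef tangent bundles, F.~Campana and T.~Peternell conjectured that the only complex Fano examples are the flag varieties \cite{CP}.
A.~Kanemitsu completed the proof in dimension five \cite{Ka}, and dimension six is treated in \cite{OAI}.
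A recent preprint of T.~Jiang and J.~Li gives a proof in all dimensions \cite{JL}.
It relies on Hodge theory and on the topology of double loop spaces, and it leaves the following problem open.

\begin{question}[{\cite[Question~1.8~(1)]{KW}}]\label{Q}
Let $X$ be a smooth Fano variety with nef tangent bundle over an algebraically closed field of positive characteristic. Is $X$ homogeneous?
\end{question}

The answer is known to be affirmative up to dimension three \cite{W}, for $4$-folds of Picard number at least two \cite{TW}, and when all elementary contractions are smooth $\bP^1$-fibrations \cite{GS}.

A smooth Fano variety with nef tangent bundle will be called a \emph{CP variety}. Its \emph{pseudoindex} $i_X$ is the least anticanonical degree of a rational curve on it.
Our main result puts no restriction on the dimension or on the characteristic.

\begin{theorem}\label{main}
Let $X$ be a CP variety over an algebraically closed field, with Picard number one and $i_X\leq 4$. Then $X$ is a flag variety. Explicitly, it is one of
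\[
\bP^1;\qquad \bP^2,\ Q^3,\ K(G_2);\qquad \bP^3,\ Q^4,\ LG(3,6),\ OG(2,7),
\]
for $i_X=2$, $3$, $4$ respectively.
\end{theorem}

Here $Q^n$ is the smooth quadric and $K(G_2)$ is the adjoint variety of type $G_2$.

\begin{corollary}\label{cor}
On a CP variety of any Picard number, the contraction of an extremal ray of length at most four is an \'etale locally trivial fibration in flag varieties.
\end{corollary}

This is a partial answer to Question~\ref{Q}: we do not settle the case $i_X\geq 5$.
The results are new only in positive characteristic.
Over $\bC$ they are contained in \cite{JL}, and the case $i_X=3$ goes back to N.~Mok and J.-M.~Hwang \cite{Mok,Hw}. Our proof does not use these theorems.

\medskip
The overall plan is that of \cite{Ka}.
Section~\ref{pre} introduces the universal family $\pi\colon U\to V$ of minimal rational curves and its smooth evaluation morphism $e\colon U\to X$.
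Sections~\ref{two} and~\ref{fam} determine the fibers of $e$.

\begin{theorem}\label{fiber}
Let $X$ be a CP variety with Picard number one.
If $i_X=3$, then every fiber of $e$ is $\bP^1$.
If $i_X=4$, then every fiber of $e$ is $\bP^2$ or $\bP^1\times\bP^1$.
\end{theorem}

The main difficulty is to show that the fibers are ruled.
In \cite{Ka} this comes from the Oguiso--Viehweg isotriviality theorem, which fails in positive characteristic: there are non-isotrivial smooth families of abelian surfaces over $\bP^1$ \cite{MB}.
We replace it by two properties of the class $c_2(T_e)$ in $\ell$-adic cohomology.
When the fibers have $b_1>0$, we compute this class with coefficients in a general local system of rank one.
When $b_1=0$, we lift the two fibrations to a finite correspondence on a complex vector space, and show that its orbits grow subexponentially.
This gives $(K_F+L)\cdot L\leq 0$ for the natural polarization $L$ of a fiber $F$.
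The same growth estimate rules out all Hirzebruch surfaces other than $\bP^1\times\bP^1$.
The idea of deriving trace inequalities from the relations of the cohomology ring was suggested by the ``finite graph'' and the trace estimate of \cite{JL}.

Section~\ref{pf} concludes the argument with a recognition theorem valid for every pseudoindex.

\begin{theorem}\label{rec}
Let $X$ be a CP variety with Picard number one. If all fibers of $e$ are flag varieties, then $X$ is a flag variety.
\end{theorem}

Over $\bC$ this is due to G.~Occhetta, L.~E.~Sol\'a Conde and J.~A.~Wi\'sniewski \cite{OSW}; see also \cite[Proposition~4.1]{Ka}.
We follow their method, using the theorem of I.~Grojnowski and N.~I.~Shepherd-Barron \cite{GS}.

\begin{convention}
The ground field is algebraically closed, of arbitrary characteristic.
A \emph{flag variety} is a quotient $G/P$ of a semisimple group by a reduced parabolic subgroup.
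A \emph{smooth fibration} is a smooth surjective morphism of smooth projective varieties with connected fibers.
We write $H^*(-)$ for \'etale cohomology with coefficients in $\overline{\bQ}_\ell$, where $\ell$ is different from the characteristic.
We trivialize Tate twists and fix an isomorphism $\overline{\bQ}_\ell\simeq\bC$.
Pullback along a surjective morphism of smooth projective varieties is injective on cohomology, and we usually treat it as an inclusion.
\end{convention}

\section{Preliminaries}\label{pre}

We will use the following three results, all valid in any characteristic.

\begin{theorem}[{\cite[Corollary~1.4 and Theorems~1.2, 1.5]{KW}}]\label{KW}
A CP variety is algebraically simply connected. The contraction of each of its extremal rays exists, and is a smooth fibration whose fibers are CP varieties.
\end{theorem}

\begin{theorem}[{\cite{GS}; see \cite{OSWW} over $\bC$}]\label{GS}
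Let $\pi_1,\dots,\pi_r$ be distinct smooth $\bP^1$-fibrations of a smooth projective variety $M$, with fibers $C_1,\dots,C_r$.
Then $(c_1(T_{\pi_i})\cdot C_j)$ is a Cartan matrix of finite type.
There is an \'etale locally trivial fibration $M\to Y$ onto a projective variety whose fiber is the complete flag variety of this type, and the $\pi_i$ induce its standard $\bP^1$-fibrations.
\end{theorem}

\begin{theorem}[{\cite{Dem}}]\label{Dem}
The automorphism group scheme of a flag variety is smooth, and its identity component is semisimple. A smooth fibration whose fibers are flag varieties is \'etale locally trivial.
\end{theorem}

\subsection*{Cohomology of smooth fibrations}

\begin{lemma}\label{LH}
Let $q\colon Z\to Y$ be a smooth fibration with a fiber $F$ of dimension $r$, and assume that $Y$ is simply connected.
Let $\sL$ be a rank one local system of finite order on $Z$.
\begin{enumerate}
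\item The restriction $H^*(Z,\sL)\to H^*(F,\sL)$ is surjective. Homogeneous lifts of a basis form a basis of $H^*(Z,\sL)$ over $H^*(Y)$.
\item The class $c_r(T_q)$ is a sum of products $ab$ with $a\in H^*(Z,\sL)$ and $b\in H^*(Z,\sL^{-1})$.
\item If $F$ has no odd cohomology, then $q_*(c_r(T_q)\,a)=\Tr(a)$ for every even class $a$, where $\Tr$ is the trace of $H^*(Z)$ over $H^*(Y)$.
\item If $F$ is a curve of positive genus, then $T_q$ has degree zero on every rational curve in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaves $R^iq_*\sL$ are lisse, hence constant.
The Leray spectral sequence degenerates by the hard Lefschetz theorem \cite{D1,D2}, applied to a finite \'etale cover trivializing $\sL$. This proves (1).

The local system $\sL\boxtimes\sL^{-1}$ on $Z\times_YZ$ is trivial along the diagonal, so the diagonal has a class in $H^{2r}(Z\times_YZ,\sL\boxtimes\sL^{-1})$.
By (1) and the K\"unneth formula on $F\times F$, this class is a sum of products $a\otimes b$.
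Its restriction to the diagonal is $c_r(T_q)$, which gives (2).
For trivial $\sL$ and even cohomology, the class is $\sum a_i\otimes a_i^\vee$, for bases dual under the perfect pairing $q_*(ab)$. This gives (3).

In (4) we have $H^1(Z)\neq0$, so we can take $\sL$ nontrivial. Then $H^0(Z,\sL^{\pm1})=0$, and (2) writes $c_1(T_q)$ as a sum of products of classes of degree one. These vanish on $\bP^1$.
\end{proof}

Let $\pi\colon U\to V$ be a smooth $\bP^1$-fibration and $\alpha=c_1(T_\pi)$.
Then $H^*(U)=H^*(V)\oplus\alpha H^*(V)$ and $\alpha^2\in H^*(V)$.
We attach to $\pi$ the operators
\[
\partial=\pi^*\pi_*,\qquad s=1-\alpha\partial .
\]
The \emph{reflection} $s$ is the ring involution that fixes $H^*(V)=\ker\partial$ and sends $\alpha$ to $-\alpha$. We have
\[
\partial(ab)=\partial(a)\,b+s(a)\,\partial(b),\qquad \int_U s(a)=-\int_U a .
\]

\subsection*{Minimal rational curves}

\begin{notation}\label{not}
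Let $X$ be a CP variety of dimension $n$ and Picard number one.
Let $V$ be a component of the normalized space of rational curves on $X$ of anticanonical degree $i_X$, with universal family
\[
\begin{CD}
U @>e>> X\\
@V\pi VV\\
V.
\end{CD}
\]
These curves are free and do not split.
Hence $\pi$ is a smooth $\bP^1$-fibration, and $e$ is smooth of relative dimension $i_X-2$ \cite[II.2.12--2.15 and II.3.5]{Ko}.
The fibers of $e$ are connected by Theorem~\ref{KW}.
We write $C$ for a fiber of $\pi$ and $F$ for a fiber of $e$.
The symbols $\alpha,\partial,s$ refer to $\pi$, and we set
\[
h=c_1(X)/i_X,\qquad z=s(h)=h-\alpha,\qquad L=T_\pi^{-1}|_F .
\]
Thus $\partial h=h\cdot C=1$, $\partial(h^2)=h+z$ and $z|_F=c_1(L)$.
\end{notation}

Over $\bC$, the next lemma is found in \cite[Lemma~1.8 and Theorem~2.1]{JL}.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item $L$ is ample.
\item $T_e|_C\simeq\cO(-1)^{\oplus (i_X-2)}$.
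\item $\partial$ is injective on $H^{>0}(X)$. In particular $H^1(X)=0$, $H^2(X)=\bC h$, and $H^j(V)\to H^j(F)$ is an isomorphism for $j=1,2$.
\item If $i_X=4$, then $\partial c_2(T_e)=-c_1(T_e)-\alpha$. This class restricts to $K_F+L$ on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F'\subset F$ be a subvariety of dimension $j$.
Since $\partial(h^{j+1})=\sum_i h^iz^{j-i}$, the number $L^j\cdot F'$ is the degree of $h^{j+1}$ on the family $F'\times_VU$ of curves parametrized by $F'$.
By bend and break, this family maps generically finitely to $X$. So the number is positive, and Nakai's criterion applies.

(2) As $V$ is the quotient of a smooth open subscheme of $\Hom(\bP^1,X)$ by a free action of $\Aut(\bP^1)$, the map $H^0(C,T_U)\to H^0(C,e^*T_X)$ is bijective.
Also $H^1(C,T_U)=0$. Hence $T_e|_C$ has no cohomology.

(3) The chains of $m$ curves of the family, with marked ends and joints, form a smooth projective variety $(U\times_VU)\times_X\dots\times_X(U\times_VU)$.
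For large $m$ it maps onto $X\times X$, because $X$ has Picard number one \cite[IV.4.14]{Ko}.
Suppose $a\in H^{>0}(X)$ and $\partial a=0$. Then $a$ comes from $V$, so $a\otimes1-1\otimes a$ vanishes on the variety of chains. It therefore vanishes on $X\times X$, and $a=0$.
The other assertions follow from Lemma~\ref{LH}~(1) and $H^2(U)=H^2(V)\oplus\bC h$.

(4) Write $c_j=c_j(T_e)$. By (2), the bundle $\mathscr{E}nd(T_e)$ comes from $V$, so $\partial(c_1^2-4c_2)=0$.
Since $\partial c_1=-2$, we have $\partial(c_1^2)=-4(c_1+\alpha)$.
\end{proof}

\section{Varieties which admit two smooth fibrations}\label{two}

Let $Z$ be a smooth projective variety with a smooth $\bP^1$-fibration $Z\to Y'$, whose reflection is $s$, and a smooth fibration $q\colon Z\to Y$.
We assume that $Y$ is simply connected and that the fibers $F$ of $q$ have no odd cohomology.
Let $r$ be the dimension of $F$ and $\chi$ its Euler number.

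Consider the polynomial ring $S=\Sym H^2(Z)$ and the natural map $\varphi\colon S\to H^*(Z)$. It commutes with $s$. We make the following assumption.

\begin{itemize}
\item[$(*)$] There is a graded subalgebra $S_0\subset S$ containing $H^2(Y)$, with $\varphi(S_0)\subset H^*(Y)$. The $S_0$-module $S$ is free, with a homogeneous basis that $\varphi$ maps to a basis of $H^*(Z)$ over $H^*(Y)$.
\end{itemize}

\begin{theorem}\label{est}
Assume $(*)$.
\begin{enumerate}
\item We have $\left|\int_F s(c_r(T_q))\right|\leq\chi$.
\item Suppose that $S=\bC[h,z]$ with $z=s(h)$, and that $S_0=\bC[h,\beta]$ with
\[
\beta=z^3-\sigma_1hz^2+\sigma_2h^2z\qquad(\sigma_1,\sigma_2\in\bC).
\]
Then $|\sigma_1|\leq3$ and $|\sigma_2|\leq1+|\sigma_1|^2/4$.
\end{enumerate}
\end{theorem}

Let $E$ be the complex vector space of closed points of $\Spec S$.
The morphism $\mu\colon E\to\Spec S_0$ is finite and flat of degree $\chi$.
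The theorem rests on the existence of a gauge on $E$ that is almost invariant under both $\mu$ and $s$.

\begin{lemma}\label{norm}
For every $\eta>0$ there is a continuous function $\|\cdot\|$ on $E$ such that:
\begin{enumerate}
\item $\|x\|>0$ for $x\neq0$, and $\|cx\|=|c|\,\|x\|$ for $c\in\bC$;
\item $\|\cdot\|$ is constant on the fibers of $\mu$;
\item $\|sx\|\leq(1+\eta)\|x\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The homogeneous ideal $I=\ker\varphi$ has finite colength, so its only zero is the origin.
By $(*)$ it is generated by homogeneous elements $f_i\in S_0$. Let $d_i\geq1$ be their polynomial degrees.

If $\alpha$ is the relative tangent class of $Z\to Y'$, then $1,\alpha$ is a basis both of $S$ over $S^s$ and of $H^*(Z)$ over $H^*(Y')$.
So $I$ is also generated by homogeneous $s$-invariant elements $g_j$.
Write $f_i=\sum u_jg_j$. Then $sf_i-f_i=\sum(su_j-u_j)g_j$, and the terms with $\deg g_j=d_i$ vanish. Therefore
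\[
sf_i-f_i=\sum_{d_j<d_i}u_{ij}f_j\qquad(u_{ij}\in S).
\]
Let $c$ be an upper bound for all the sums $\sum_j|u_{ij}|$ on the compact set where every $|f_i|$ is at most $1$.
Put $D=\max d_i$, and for $0<\varepsilon\leq1$ define
\[
\|x\|=\max_i\left(\frac{|f_i(x)|}{\varepsilon^{D-d_i}}\right)^{1/d_i}.
\]
Properties (1) and (2) are clear. If $\|x\|\leq1$, then
\[
|f_i(sx)|\leq\varepsilon^{D-d_i}+c\,\varepsilon^{D-d_i+1},
\]
so $\|sx\|\leq1+c\varepsilon$. Since $c$ is independent of $\varepsilon$, property (3) holds for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{est}]
(1) Define a degree-preserving operator on $S_0$ by $\Psi(a)=\Tr_{S/S_0}(sa)$.
Its value at $x\in E$ is the sum of $a(sx')$ over the $\chi$ points $x'$ in the fiber of $\mu$ through $x$, counted with multiplicity.
Let $a$ be a homogeneous eigenvector of degree $d$, with eigenvalue $\lambda$.
Comparing maxima on the compact set $\|x\|\leq1$ gives $|\lambda|\leq\chi(1+\eta)^d$. Hence $|\lambda|\leq\chi$.

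By $(*)$ and Lemma~\ref{LH}~(3), $\Psi$ induces the operator $a\mapsto q_*(c_r(T_q)\,s(a))$ on the quotient $\varphi(S_0)\subset H^*(Y)$.
This quotient contains the class $\omega$ of a point of $Y$, which is a multiple of a power of an ample class.
For degree reasons $\omega$ is an eigenvector. Its eigenvalue is
\[
\int_Z c_r(T_q)\,s(\omega)=-\int_Z s(c_r(T_q))\,\omega=-\int_F s(c_r(T_q)).
\]

(2) Choose $x$ maximizing $|h|$ on the set $\|x\|\leq1$, and let $x_1,x_2,x_3$ be the fiber of $\mu$ through $x$.
Then $|z(x_j)|=|h(sx_j)|\leq(1+\eta)|h(x)|$.
The first two elementary symmetric functions of the numbers $z(x_j)/h(x)$ are $\sigma_1$ and $\sigma_2$.
Letting $\eta\to0$, we find $\sigma_3\in\bC$ such that
\[
P(t)=t^3-\sigma_1t^2+\sigma_2t-\sigma_3
\]
has all its roots in the closed unit disc. In particular $|\sigma_1|\leq3$.

We now use the Schur--Cohn inequality $|\sigma_2-\bar\sigma_1\sigma_3|\leq1-|\sigma_3|^2$.
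To check it, we may assume by continuity that the roots lie in the open disc.
By Rouch\'e's theorem, the same then holds for
\[
P(t)+\sigma_3t^3\overline{P(1/\bar t)}
=t\bigl((1-|\sigma_3|^2)t^2+(\bar\sigma_2\sigma_3-\sigma_1)t+\sigma_2-\bar\sigma_1\sigma_3\bigr),
\]
and the inequality follows. It gives
$|\sigma_2|\leq1-|\sigma_3|^2+|\sigma_1||\sigma_3|\leq1+|\sigma_1|^2/4$.
\end{proof}

\section{Families of minimal rational curves}\label{fam}

We now prove Theorem~\ref{fiber}, keeping Notation~\ref{not}.
If $i_X=3$, then $T_e$ has degree $-1$ on $C$, so $F\simeq\bP^1$ by Lemma~\ref{LH}~(4).
For the rest of the section we assume $i_X=4$. Thus $F$ is a surface, $n\geq3$ and $\dim V=n+1$.

We use the classification of surfaces in the following form: if $K_F$ has negative intersection with a nef divisor, then $F$ is birationally ruled.
Rulings will be put in a family by the next lemma.

\begin{lemma}\label{ruling}
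Suppose that each fiber $F_x$ has a fibration $F_x\to\Gamma_x$ onto a smooth curve, with general fiber $\bP^1$.
Suppose that the fibers of these fibrations are the points of an open and closed subscheme $W$ of the scheme of relative effective divisors of $U/X$.
Then $e$ factors as $U\xrightarrow{f}W\xrightarrow{g}X$, where $g$ is a smooth fibration and $f$ restricts to $F_x\to\Gamma_x$ over $x$.
\end{lemma}

\begin{proof}
A fiber $D$ of $F_x\to\Gamma_x$ has trivial normal bundle, with $h^0(\cO_D)=1$ and $h^1(\cO_D)=0$.
So $W$ is smooth of relative dimension one over $X$, and its components are projective.
The map $\Gamma_x\to W_x$ is bijective and unramified, hence an isomorphism.
The universal divisor therefore maps isomorphically onto $U$.
\end{proof}

\subsection*{The first Betti number}

The next lemma is in the spirit of the generic vanishing theory of \cite{GL}.

\begin{lemma}\label{kill}
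We have $w\cdot\partial c_2(T_e)=0$ for every $w\in H^1(V)$.
\end{lemma}

\begin{proof}
Let $\sL$ be any nontrivial rank one local system of finite order on $V$.
We have $H^*(U,\sL^{\pm1})=H^*(V,\sL^{\pm1})\oplus hH^*(V,\sL^{\pm1})$.
So Lemma~\ref{LH}~(2), applied to $e$, writes $c_2(T_e)$ as a sum of terms $h^jab$, where $a\in H^*(V,\sL)$ and $b\in H^*(V,\sL^{-1})$.
Both $a$ and $b$ have positive degree, and the total degree is four. Hence $j\leq1$, and
\[
\partial c_2(T_e)\in H^1(V,\sL)\cdot H^1(V,\sL^{-1}).
\]
It is thus enough to find $\sL$ with $w\cdot H^1(V,\sL)=0$.

By linearity we may assume that $w$ is a continuous surjection $\Pi=\pi_1(V)\to\bZ_\ell$.
Let $\Pi$ act on $\Lambda=\bZ_\ell[[t]]$ through the character $(1+t)^w$.
Let $N$ be the completed base change to $\Lambda$ of the augmentation ideal of $\bZ_\ell[[\Pi]]$.
It is a finitely generated $\Lambda$-module, since $\Pi$ is topologically finitely generated.
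For a finitely generated $\Lambda$-module $R$, the continuous $1$-cocycles $\Pi\to R$ are the elements of $\Hom_\Lambda(N,R)$.

A nonzero element of $\Lambda$ has finitely many zeros in the open unit disc.
By generic freeness, there is therefore a root of unity $\zeta\neq1$ of $\ell$-power order such that $N$ is free at the prime defined by $1+t=\zeta$.
Let $\sL$ correspond to the character $\zeta^w$.
Make $\bZ_\ell[\zeta][\epsilon]/(\epsilon^2)$ a $\Lambda$-algebra by $1+t\mapsto\zeta(1+\epsilon)$.
It defines an extension $\sL'$ of $\sL$ by $\sL$, with class $w$.
By freeness, every homomorphism $N\to\bQ_\ell(\zeta)$ lifts to $\bQ_\ell(\zeta)[\epsilon]/(\epsilon^2)$.
Hence $H^1(V,\sL')\to H^1(V,\sL)$ is surjective.
The connecting map, which is cup product with $w$ up to sign, must vanish.
\end{proof}

\begin{proposition}\label{b1}
We have $b_1(F)=0$.
\end{proposition}

\begin{proof}
Assume the contrary. Let $V\to A$ be the Albanese morphism, and let $\theta\in H^2(V)$ be the pullback of an ample class.

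\step{Step 1. Every fiber is a conic bundle.}
Since $H^1(A)\simeq H^1(V)\simeq H^1(F)$, the map $F\to A$ is nonconstant, and $L\cdot\theta>0$.
The class $\theta$ is a sum of products of classes of degree one.
So Lemmas~\ref{kill} and~\ref{basic}~(4) give $(K_F+L)\cdot\theta=0$, and $K_F\cdot\theta<0$.
Thus $F$ is ruled over a curve of positive genus, and $\theta|_F$ is a positive multiple of the fiber class $\phi$.
It follows that $L\cdot\phi=2$. Each singular fiber of the ruling consists of two $(-1)$-curves of $L$-degree one.

By Zariski's lemma, the fibers of the ruling are exactly the effective divisors $D$ with $\theta\cdot D=D^2=0$ and $L\cdot D=2$.
Lemma~\ref{ruling} gives a factorization $U\xrightarrow{f}W\xrightarrow{g}X$.

\step{Step 2. Classes proportional to $\theta$.}
The divisor $K_F+L$ has degree zero on all components of fibers of the ruling, so it is numerically a multiple of $\phi$.
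This multiple is nonzero, because $K_F^2\leq0<L^2$.
By Lemma~\ref{basic}~(3), $\partial c_2(T_e)$ is a nonzero multiple of $\theta$.
Lemma~\ref{kill} now gives $\theta^2=0$, so the image of $V$ in $A$ is a curve.

By Lemma~\ref{LH}~(4), the class $f^*c_1(T_g)$ has degree zero on $C$, so it lies in $H^2(V)$.
It restricts to a multiple of $\phi$ on $F$. Hence it is also a multiple of $\theta$.

\step{Step 3. A contradiction.}
The $(-1)$-curves of $L$-degree one in the fibers of $e$ are parametrized by a finite \'etale cover of $X$, that is, by finitely many copies of $X$.
Since $X$ is rationally chain connected, all these curves map to a finite subset of $A$.

Let $Z$ be a reduced irreducible component of the fiber of $U\to A$ over a general point of the image. It has dimension $n+1$.
It avoids the singular fibers of $f$, and it is a union of fibers of $f$, as well as of $\pi$.
So both maps restrict to $\bP^1$-fibrations of $Z$, over possibly singular bases.
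Put $\tau=c_1(T_f|_Z)$. As $\theta|_Z=0$, Step~2 and Lemma~\ref{basic}~(4) give $\tau\equiv-\alpha$ on $Z$.

Each of the reflections $D\mapsto D-(D\cdot C)\alpha$ and $D\mapsto D-(D\cdot\phi)\tau$ changes the sign of $D^{n+1}\cdot Z$, since even powers of the relative tangent class of a $\bP^1$-fibration push forward to zero.
Their composite sends $h$ to $h+\alpha$ and fixes $\alpha$.
Therefore $(h+m\alpha)^{n+1}\cdot Z$ is independent of $m\in\bZ$, and $h^n\tau\cdot Z=0$.
On the other hand, $f(Z)$ has dimension $n$ and is finite over $X$, because no fiber of $g$ is contracted in $A$.
So $h^n\tau\cdot Z=2h^n\cdot f(Z)>0$, which is absurd.
\end{proof}

\subsection*{Rationality of the fibers}

\begin{proposition}\label{rat}
We have $(K_F+L)\cdot L\leq0$, and $F$ is $\bP^2$ or a Hirzebruch surface.
\end{proposition}

\begin{proof}
By Proposition~\ref{b1}, $F$ has no odd cohomology. We equip $H^2(V)\simeq H^2(F)$ with the intersection form of $F$.
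If $x,y\in H^2(V)$ are orthogonal, then Lemma~\ref{LH}~(1) gives
\begin{equation}\label{prod}
xy=hv+\beta\qquad(v\in H^2(V),\ \beta\in H^4(X)).
\end{equation}

\step{Step 1. We have $b_2(F)\leq2$.}
Suppose $b_2(F)\geq3$, and let $y$ be an ample class on $V$. Then $\dim y^\perp\geq2$.
Given $0\neq x\in y^\perp$, choose $x'\in y^\perp$ independent of $x$, and write $xy=hv+\beta$ and $x'y=hv'+\beta'$.
Then $\beta x'\equiv\beta'x$ modulo $h$.
The classes $x,x'$ are part of a basis of $H^*(U)/(h)$ over $H^*(X)/(h)$, so $\beta=ch^2$ for some $c\in\bC$.
Applying $\partial$ to \eqref{prod} gives $v=-c(h+z)$, and hence $xy=-chz$.
Thus multiplication by $y$ sends $y^\perp$ into a line.
This contradicts the hard Lefschetz theorem on $V$, since $\dim V\geq3$.

\step{Step 2. The fibrations $\pi$ and $e$ satisfy $(*)$.}
Suppose $b_2(F)=1$. Then $1,z,z^2$ is a basis of $H^*(U)$ over $H^*(X)$, and $H^4(X)=\bC h^2$ by Lemma~\ref{basic}~(3).
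Expanding $z^3$ in this basis, we find a polynomial $\beta=z^3-\sigma_1hz^2+\sigma_2h^2z$ whose class lies in $H^6(X)$.
We take $S_0=\bC[h,\beta]$.

Suppose $b_2(F)=2$. Choose a basis $x,y$ of $H^2(V)$ consisting of isotropic vectors.
By \eqref{prod} there are polynomials $\beta_1=x^2-hv_1$ and $\beta_2=y^2-hv_2$ whose classes lie in $H^4(X)$.
The sequence $h,\beta_1,\beta_2$ is regular in $S=\bC[h,x,y]$.
So $S$ is free over $S_0=\bC[h,\beta_1,\beta_2]$ with basis $1,x,y,xy$. This basis restricts to a basis of $H^*(F)$.

\step{Step 3. Conclusion.}
By Lemma~\ref{basic}~(4),
\[
\int_F s(c_2(T_e))=\int_F\bigl(c_2(T_e)-\alpha\,\partial c_2(T_e)\bigr)=\chi+(K_F+L)\cdot L .
\]
Theorem~\ref{est}~(1) yields $(K_F+L)\cdot L\leq0$.
Hence $F$ is birationally ruled, with $b_1=0$ and $b_2\leq2$.
\end{proof}

\subsection*{Hirzebruch surfaces}

The following proposition completes the proof of Theorem~\ref{fiber}.

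\begin{proposition}\label{hirz}
If $b_2(F)=2$, then every fiber of $e$ is $\bP^1\times\bP^1$.
\end{proposition}

\begin{proof}
Since the fibers are rational, the relative Picard scheme of $e$ is \'etale over $X$, with proper components. It is therefore constant.
Among all rulings of all fibers, choose one whose fiber class $\phi$ has the least degree $d=L\cdot\phi$.
On any other fiber $\bF_m$, the corresponding class satisfies $\phi^2=0$ and $K_F\cdot\phi=-2$.
So it is either the fiber class of a ruling, or the sum of the negative section and $m/2\geq1$ fibers. The second possibility contradicts the choice of $d$.
By Lemma~\ref{ruling}, $e$ is a composite $U\xrightarrow{f}W\xrightarrow{g}X$ of smooth $\bP^1$-fibrations.

Put $\tau=c_1(T_f)$, $\gamma=c_1(T_g)$ and $a=-\tau\cdot C$, so that $\gamma\cdot C=a-2$.
On $F$ we have $\tau^2=0$, $\tau\cdot\phi=2$ and $\gamma\equiv2\phi$.
Lemma~\ref{basic}~(4) reads
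\[
-a\gamma+(a-2)(\tau+a\alpha)=-\tau-\gamma-\alpha ,
\]
that is, $(a-1)\bigl(\tau-\gamma+(a-1)\alpha\bigr)=0$.
If $a\neq1$, then $(a-1)L\equiv\tau-2\phi$ has square $-8$, which is impossible. Hence
\[
\tau\cdot C=\gamma\cdot C=-1,\qquad\alpha\cdot\phi=-d .
\]
By Theorem~\ref{GS}, applied to $\pi$ and $f$, we have $d\leq3$, and there is a fibration $U\to Y$.
Its fiber $\Phi$ is the complete flag variety of type $A_2$, $B_2$ or $G_2$, for $d=1$, $2$ or $3$ respectively.

\step{Case 1. $d\geq2$.}
Write $L\equiv\frac d2\tau+c\phi$. Proposition~\ref{rat} says that $dc\leq c+d$, so $c\leq2$.
On a fiber $\bF_m$, a minimal section has $L$-degree $c-dm/2\geq1$. Thus $m\leq1$.

The parity of $m$ is determined by the Picard lattice, so it is constant.
If $m=1$ for all fibers, then the $(-1)$-curves sweep out a section $D$ of $f$, and $D\cdot(D-\tau)=0$.
Both factors are nonzero on $\Phi$.
By Borel's presentation of $H^*(\Phi)$, however, the kernel of $\Sym^2\Pic(\Phi)_\bQ\to H^4(\Phi)$ is spanned by the Weyl invariant quadratic form.
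This form is definite, so it does not factor over $\bQ$. Hence $m=0$.

\step{Case 2. $d=1$.}
Now $U\to Y$ induces a smooth $\bP^2$-fibration $q\colon W\to Y$.
The variety $U$ is the bundle of lines in $T_q$, with tautological subbundle $T_\pi$. The curve $f(C)$ is a line in a fiber $P$ of $q$.
Since $L$ is ample, on a fiber $R$ of $g$ we have
\[
T_q|_R\simeq\cO(-a_1)\oplus\cO(-a_2),\qquad1\leq a_1\leq a_2 ,
\]
and the corresponding fiber of $e$ is $\bF_{a_2-a_1}$.

\step{Step 1. The discriminant of $T_q$.}
We apply Section~\ref{two} to $g$ and $q$. Note that $Y$ is simply connected, because $W$ is.
Let $\partial'$ and $s'$ be the operators attached to $g$.
A class in $H^{>0}(Y)$ killed by $\partial'$ comes from both $X$ and $V$, so it is zero by Lemma~\ref{basic}~(3).
Hence $b_2(Y)=1$ and $b_4(Y)\leq1$.

Let $h'\in H^2(Y)$ satisfy $h'\cdot R=1$, and put $z'=s'(h')=h'-\gamma$.
Then $z'|_P$ is the hyperplane class.
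The class $\partial'(h'^2)=h'+z'$ comes from $X$ and has degree one on $f(C)$, so it equals $h$. Thus $H^4(Y)=\bC h'^2$, and
\[
g_*(h'^2)=h,\qquad g_*(h'z')=0,\qquad g_*(z'^2)=-h .
\]
As in Step~2 of Proposition~\ref{rat}, condition $(*)$ holds with $S_0=\bC[h',\beta]$, where $\beta=z'^3-\sigma_1h'z'^2+\sigma_2h'^2z'$.

Since $q_*(z'^2)=1$, Euler's formula for the trace gives $\Tr(b)=q_*(b\,\beta_{z'})$, where $\beta_{z'}$ is the derivative of $\beta$ in $z'$.
So Lemma~\ref{LH}~(3) gives $c_2(T_q)=\beta_{z'}$.
Grothendieck--Riemann--Roch for $\cO_W$ gives $\Tr(c_1(T_q))=q_*(c_1(T_q)c_2(T_q))=0$, while $\Tr(z')=\sigma_1h'$. Therefore
\[
c_1(T_q)=3z'-\sigma_1h',\qquad c_2(T_q)=3z'^2-2\sigma_1h'z'+\sigma_2h'^2 .
\]
In particular, $\sigma_1=a_1+a_2-3$ and $\sigma_2=\int_Ps'(c_2(T_q))$ are integers.
The discriminant $\Delta=c_1(T_q)^2-4c_2(T_q)$ satisfies
\[
g_*\Delta=jh,\qquad j=3+\sigma_1^2-4\sigma_2 .
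\]
If $\sigma_1$ is odd, then $4$ divides $j$. So Theorem~\ref{est}~(2) gives
\begin{equation}\label{ineq}
a_1+a_2\leq6,\qquad j\geq-1,\qquad j\geq0\ \text{ if $a_2-a_1$ is even}.
\end{equation}
From now on, $a_1$ and $a_2$ refer to a general fiber $R$, and $m=a_2-a_1$.

\step{Step 2. We have $m=0$.}
Suppose $m>0$.
Over the open set of $X$ where the splitting type is the general one, the summands $\cO(-a_1)$ form a line subbundle of $T_q$.
Extend it to a saturated invertible subsheaf $\sA\subset T_q$.
The zero scheme $Z$ of $\sA\to T_q$ is empty or of pure codimension two, and
\[
[Z]=c_2(T_q\otimes\sA^{-1})=\tfrac14(\xi^2-\Delta),\qquad\xi=2c_1(\sA)-c_1(T_q).
\]
For general $P$, the sheaf $\sA|_P\simeq\cO(\kappa)$ maps nontrivially to $T_P$, so $\kappa\leq1$.
We have $Z\cdot P=\kappa^2-3\kappa+3>0$.
Thus $Z\neq\emptyset$, and some fiber of $g$ has a special splitting type $(-a_1+i,-a_2-i)$ with $i\geq1$.
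Since $a_1-i\geq1$, we get $a_1\geq2$. By \eqref{ineq}, $m\leq2$.

The degrees on $f(C)$ and $R$ show that $\xi=(2\kappa-3)z'+(m+2\kappa-3)h'$. Hence
\[
4g_*[Z]=\bigl(m(m+4\kappa-6)-j\bigr)h .
\]
By \eqref{ineq}, the coefficient is at most $4(\kappa-1)$ if $m=1$, and at most $8(\kappa-1)$ if $m=2$.
Since $g_*[Z]$ is effective, we conclude that $\kappa=1$ and $g_*[Z]=0$.

So every component of $Z$ is a union of fibers of $g$. As $Z\cdot P=1$, some component $Z_0$ has multiplicity one.
The scheme $Z$ is Cohen--Macaulay.
Near a general fiber $R\subset Z_0$, it is therefore reduced and equal to the preimage of the smooth locus of $g(Z_0)$.
Its normal bundle is then trivial on $R$.
But this normal bundle is $T_q\otimes\sA^{-1}$, which has degree $-m$ on $R$. This contradicts $m>0$.

\step{Step 3. The splitting type does not jump.}
Suppose that it jumps over $x\in X$.
Let $\Gamma$ be the normalization of a curve through $x$ and a general point of $X$, and consider the ruled surface $W\times_X\Gamma$.
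Twist the pullback of $T_q$ to a bundle $\sE$ that restricts to $\cO(-1)^{\oplus2}$ on a general fiber.
Then $g_*\sE=0$ and $R^1g_*\sE$ is a nonzero torsion sheaf, so $\chi(\sE)<0$.

Let $K$ be the canonical class of this surface. Then $K^2=8\chi(\cO)$, and $c_1(\sE)\equiv K+yR$ for some $y$.
Riemann--Roch gives
\[
\chi(\sE)=2\chi(\cO)-y-c_2(\sE)=\tfrac14\bigl(c_1(\sE)^2-4c_2(\sE)\bigr)=\tfrac14\,j\,(h\cdot\Gamma).
\]
This is nonnegative by \eqref{ineq}, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf}

\begin{proof}[Proof of Theorem~\ref{rec}]
Write $F=G/P$ with $G=\Aut^0(F)$. Choose a maximal torus and a Borel subgroup $T\subset B\subset P$, and let $r=\dim T$.
By Theorems~\ref{Dem} and~\ref{KW}, we have $U=\sP/P$ for a $G$-torsor $\sP$ on $X$.
The variety $M=\sP/B$ has $b_2(M)=r+1$, and it carries $r$ smooth $\bP^1$-fibrations over $X$. We construct one more.

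By the theorem of Grothendieck and Harder \cite{Ha}, the pullback of $\sP$ to $C\simeq\bP^1$ is induced from $\cO(1)$ by a cocharacter $\lambda$ of $T$.
In particular $T$ acts on $U\times_XC$ over $C$.
The tautological section of this bundle has normal bundle $T_e|_C$, a sum of copies of $\cO(-1)$.
It is rigid, and hence fixed pointwise by $T$.
After conjugating $\lambda$ by the Weyl group, we may assume that it is the section given by the base point of $G/P$.

The splitting type of $T_e|_C$ then shows that $\langle\beta,\lambda\rangle$ takes the same value on all weights $\beta$ of $\mathfrak g/\mathfrak p$.
These weights span the rational character space of $T$, because $T$ acts faithfully on $F$.
They are permuted by the Weyl group of the Levi subgroup of $P$.
So this Weyl group fixes $\lambda$. Hence $\lambda$ is central in the Levi subgroup, and it acts trivially on $P/B$.

Consequently, the fiber of $M\to V$ over $[C]$ is $C\times P/B$.
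In this fiber, the curves $C\times\{\mathrm{pt}\}$ are exactly the one-dimensional subschemes with $h$-degree one, $K_{M/U}$-degree zero and $\chi(\cO)=1$.
They have trivial normal bundles.
So they form an open and closed subscheme of the relative Hilbert scheme, smooth over $V$, whose universal family is $M$.
This is the required fibration.

Apply Theorem~\ref{GS} to the $r+1$ fibrations of $M$.
The Cartan matrix is invertible, so their fibers span the space of curve classes of $M$. The base $Y$ is therefore a point.
Thus $M=G'/B'$ is a complete flag variety.
By Blanchard's lemma the action of $G'$ descends along $M\to X$, so $X=G'/P'$ for a subgroup scheme $P'\supset B'$.
The fiber $P'/B'$ of $M\to X$ is smooth, so $P'$ is reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $i_X\geq2$, since all rational curves are free.
The fibers of $e$ are points if $i_X=2$, and they are flag varieties by Theorem~\ref{fiber} if $i_X=3$ or $4$.
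By Theorem~\ref{rec}, $X$ is a flag variety.
Its pseudoindex equals its index, and the varieties listed are the flag varieties of Picard number one and index at most four.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{KW}, the contraction $X\to Y$ is a smooth fibration, $Y$ is simply connected, and each fiber $X_y$ is a CP variety.
Since $X$ is rationally chain connected, $H^2(X)$ is spanned by divisor classes \cite{BS}.
It surjects onto $H^2(X_y)$ by Lemma~\ref{LH}~(1), so $X_y$ has Picard number one.
A rational curve of least degree in the ray is free and does not split, so it deforms into every fiber.
Thus $i_{X_y}\leq4$, and we conclude by Theorems~\ref{main} and~\ref{Dem}.
\end{proof}

\begin{thebibliography}{OSWW}

\bibitem[BS]{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983).

\bibitem[CP]{CP} F.~Campana and T.~Peternell, \emph{Projective manifolds whose tangent bundles are numerically effective}, Math. Ann. \textbf{289} (1991).

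\bibitem[D1]{D1} P.~Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES \textbf{35} (1968).

\bibitem[D2]{D2} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem[Dem]{Dem} M.~Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. \textbf{39} (1977).

\bibitem[GL]{GL} M.~Green and R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987).

\bibitem[GS]{GS} I.~Grojnowski and N.~I.~Shepherd-Barron, \emph{Recognizing flag varieties and reductive groups}, arXiv:2509.03504.

\bibitem[Ha]{Ha} G.~Harder, \emph{Halbeinfache Gruppenschemata \"uber vollst\"andigen Kurven}, Invent. Math. \textbf{6} (1968).

\bibitem[Hw]{Hw} J.-M.~Hwang, \emph{Rigidity of rational homogeneous spaces}, Proceedings of the ICM (Madrid, 2006), Vol.~II.

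\bibitem[JL]{JL} T.~Jiang and J.~Li, \emph{Homogeneity of convex rationally connected varieties}, arXiv:2612.40929.

\bibitem[Ka]{Ka} A.~Kanemitsu, \emph{Fano 5-folds with nef tangent bundles}, Math. Res. Lett. \textbf{24} (2017).

\bibitem[KW]{KW} A.~Kanemitsu and K.~Watanabe, \emph{Projective varieties with nef tangent bundle in positive characteristic}, arXiv:2012.09419.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Mok]{Mok} N.~Mok, \emph{On Fano manifolds with nef tangent bundles admitting 1-dimensional varieties of minimal rational tangents}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem[MB]{MB} L.~Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\bP^1$}, Ast\'erisque \textbf{86} (1981).

\bibitem[Mor]{Mor} S.~Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. \textbf{110} (1979).

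\bibitem[OSWW]{OSWW} G.~Occhetta, L.~E.~Sol\'a Conde, K.~Watanabe and J.~A.~Wi\'sniewski, \emph{Fano manifolds whose elementary contractions are smooth $\bP^1$-fibrations: a geometric characterization of flag varieties}, arXiv:1407.3658.

\bibitem[OSW]{OSW} G.~Occhetta, L.~E.~Sol\'a Conde and J.~A.~Wi\'sniewski, \emph{Flag bundles on Fano manifolds}, arXiv:1601.07299.

\bibitem[OAI]{OAI} OpenAI, \emph{The Campana--Peternell conjecture in dimension six}, preprint, September 2026.

\bibitem[TW]{TW} Y.~Takahashi and K.~Watanabe, \emph{Fano 4-folds with nef tangent bundle in positive characteristic}, preprint, 2022.

\bibitem[W]{W} K.~Watanabe, \emph{Low-dimensional projective manifolds with nef tangent bundle in positive characteristic}, Comm. Algebra \textbf{45} (2017).

\end{thebibliography}

\end{document}
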